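# A short proof of the graphex representation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veitch and Roy showed that every exchangeable random graph on $\mathbb R_+$ is generated by a random graphex $(I,S,W)$. They deduce this from Kallenberg's classification of exchangeable random measures on the quadrant. We give a direct proof from three elementary lemmas. It uses neither Kallenberg's theorem, nor the Aldous–Hoover theorem, nor de Finetti's theorem. Independently of this, we give a half-page proof of Veitch and Roy's degree distribution theorem, under fewer hypotheses.

## 1. Introduction

An *adjacency measure* is a symmetric, simple, locally finite counting measure on $\mathbb R_+^2$. We identify it with its set of atoms, which is the edge set of a graph with loops allowed. A random adjacency measure $\xi$ is *exchangeable* if $\xi\circ(f\otimes f)^{-1}\overset d=\xi$ for every map $f$ of $\mathbb R_+$ that preserves Lebesgue measure $\lambda$. It is *extreme* if its law is not a nontrivial mixture of two exchangeable laws.

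**Theorem 1** ([VR, Theorem 4.7]). *A random adjacency measure $\xi$ is exchangeable if and only if, almost surely (on an extension of the probability space),*

$$
\begin{aligned}
\xi={}&\sum_{i,j}\mathbf 1\{\zeta_{\{i,j\}}\le W(\alpha,\vartheta_i,\vartheta_j)\}\,\delta_{(\theta_i,\theta_j)}\\
&+\sum_{j,k}\mathbf 1\{\chi_{jk}\le S(\alpha,\vartheta_j)\}\,(\delta_{(\theta_j,\sigma_{jk})}+\delta_{(\sigma_{jk},\theta_j)})\\
&+\sum_k\mathbf 1\{\eta_k\le I(\alpha)\}\,(\delta_{(\rho_k,\rho_k')}+\delta_{(\rho'_k,\rho_k)}).
\end{aligned}\tag{1}
$$

*Here $I:\mathbb R_+\to\mathbb R_+$, $S:\mathbb R_+^2\to\mathbb R_+$ and $W:\mathbb R_+^3\to[0,1]$ are measurable, and each $W(a,\cdot,\cdot)$ is symmetric. The following random elements are all independent:*

- *a random variable $\alpha\ge0$;*
- *uniform variables $\zeta_{\{i,j\}}$ on $[0,1]$;*
- *unit rate Poisson processes $\{(\theta_j,\vartheta_j)\}_j$ and, for each $j$, $\{(\sigma_{jk},\chi_{jk})\}_k$ on $\mathbb R_+^2$;*
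- *a unit rate Poisson process $\{(\rho_k,\rho'_k,\eta_k)\}_k$ on $\mathbb R_+^3$.*

*The variable $\alpha$ can be chosen nonrandom if and only if $\xi$ is extreme.*

(The first inequality in (1) is printed reversed in [VR]. The rest of that paper uses it as written here.)

**Previous work.** The model goes back to Caron and Fox [CF]. Veitch and Roy prove Theorem 1 by specializing Kallenberg's representation of jointly exchangeable random measures ([K90], [K05, Theorem 9.24]). All the difficulty lies in that theorem, whose long proof builds on the Aldous–Hoover theory of exchangeable arrays. The other derivations that I know also invoke it, including the integrable case in [BCCH] and the multigraph version in [BCDS].

**What is new.** We prove all of Theorem 1, including loops, stars, isolated edges and extremality, without assuming any representation theorem or any integrability. We do not reprove Kallenberg's more general theorem, which also covers weighted and diffuse measures.

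The proof extends the labels to $\mathbb R$ and takes the *type* of a positive vertex to be its set of negative neighbours. Given the graph on the negative labels, the typed vertices form a Poisson process. Given these as well, the edges in disjoint regions are independent, so their law is determined by their mean measure. A zero–one law shows that this measure consists of point masses, uniform measures on lines, and a multiple of area. These three parts are $W$, $S$ and $I$.

**Borrowed ideas.** The use of negative indices and the $L^2$ argument of Lemma 1 come from proofs of the Aldous–Hoover theorem; see [A], [Au] and [K05, Lemma 1.3]. Lemma 2 is a form of the classical uniqueness theory for completely random measures [Ki]. The zero–one law in Lemma 3 is the qualitative form of the Poisson Poincaré inequality [LP, Chapter 18]. All of these are proved below. The new steps are the reduction to the conditional mean measure and its identification in Lemma 3.

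**Tools.** All spaces are standard Borel. Besides regular conditional distributions, Kolmogorov's zero–one law and the mapping theorem for Poisson processes, we use three textbook facts.

- **(F1) Mecke formula** [LP, Theorem 4.4]. If $\Pi$ is Poisson with $\sigma$-finite diffuse intensity $\Lambda$ and $f\ge0$ is measurable, then
$$\mathbb E\sum_{z_1,\dots,z_k\in\Pi\text{ distinct}}f(z_1,\dots,z_k,\Pi)=\int\mathbb E f(z_1,\dots,z_k,\Pi\cup\{z_1,\dots,z_k\})\,d\Lambda^k.$$
For Theorem 1 we only need that one side vanishes if and only if the other does.
- **(F2) Void probabilities** [K02, Theorem 12.8]. Let $N$ be a simple point process on $Z$ that is finite on sets $Z_k\uparrow Z$. Its law is determined by the numbers $\mathbb P(N\cap B=\emptyset)$ for measurable $B\subset Z_k$, $k\ge1$.
- **(F3) Coding** [K02, Lemma 3.22 and Corollary 6.11]. A probability kernel $p_a$ is the image of Lebesgue measure on $[0,1]$ under a map that is jointly measurable in $a$ and its argument. If $\xi\overset d=F(U)$ with $F$ measurable, then on an extension of the probability space $\xi=F(U')$ a.s. for some $U'\overset d=U$.

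**Notation.** A *dyadic interval* is $[j2^{-n},(j+1)2^{-n})$ with $n\ge0$. A *dyadic set* is a finite union of these, and a *dyadic square* is a product of two of equal length. A *dyadic map* is an injection that, for some $n$, translates each dyadic interval of length $2^{-n}$ onto another. A *dyadic permutation* is a dyadic bijection of $\mathbb R_+$ that is the identity outside a bounded set. There are countably many dyadic sets and dyadic permutations. We write $\mathbb R_-=(-\infty,0)$ and
$$\xi^\varphi=\{(x,y):(\varphi x,\varphi y)\in\xi\}.$$

## 2. Three lemmas

**Lemma 1.** *Let $\xi$ be a locally finite random subset of $\mathbb R^2$ with $\xi^\varphi\overset d=\xi$ for all dyadic maps $\varphi:\mathbb R\to\mathbb R$. Let $K$ be a dyadic set. Let $D\subset\mathbb R^2$ be a Borel set with $(\varphi\times\varphi)^{-1}D=D$ for every injection $\varphi$ fixing $K$ pointwise. Then every bounded function $X$ of $\xi\cap K^2$ satisfies*
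$$\mathbb E[X\mid\xi\cap D]=\mathbb E[X\mid\xi\cap D\cap(\mathbb R_-\cup K)^2].$$

*Proof.* Choose a dyadic map $\varphi$ that fixes $K$ pointwise and has image $\mathbb R_-\cup K$. Since $\xi^\varphi\cap K^2=\xi\cap K^2$, we have $(X,\xi^\varphi\cap D)\overset d=(X,\xi\cap D)$. Also, $\xi^\varphi\cap D$ generates the same $\sigma$-field as $\xi\cap D\cap(\mathbb R_-\cup K)^2$. So the two conditional expectations have the same $L^2$ norm. The second is an orthogonal projection of the first, so they are equal. ∎

For the next lemma, fix measurable sets $Z_k\uparrow Z$ and a refining sequence $\mathcal P_n$ of countable measurable partitions of $Z$. Call a simple point process $N$ on $Z$ *cellwise independent* if:

- it is a.s. finite on each $Z_k$;
- a.s., any two of its points lie in different cells of $\mathcal P_n$ for large $n$;
- for each $n$, the sets $N\cap C$, $C\in\mathcal P_n$, are independent.

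**Lemma 2.** *The mean measure of a cellwise independent process is finite on each $Z_k$. Two such processes with the same mean measure have the same law.*

*Proof.* Let $\kappa$ be the mean measure of $N$. Fix $B\subset Z_k$ and put $p_C=\mathbb P(N\cap B\cap C\ne\emptyset)\le\kappa(B\cap C)$. The number $Y_n$ of cells of $\mathcal P_n$ that meet $N\cap B$ increases to $|N\cap B|$. Hence $\sum_{C\in\mathcal P_n}p_C\uparrow\kappa(B)$. This limit is finite, because
$$0<\mathbb E\,2^{-|N\cap B|}\le\mathbb E\,2^{-Y_n}=\prod_{C\in\mathcal P_n}(1-p_C/2)\le\exp\Big(-\tfrac12\sum_{C\in\mathcal P_n}p_C\Big).$$

Let $N'$ be a second such process with mean $\kappa$, and define $p'_C$ likewise. The probabilities that $N$ and $N'$ miss $B$ are $\prod(1-p_C)$ and $\prod(1-p'_C)$. They differ by at most
$$\sum_{C\in\mathcal P_n}|p_C-p'_C|\le\Big(\kappa(B)-\sum_{C\in\mathcal P_n}p_C\Big)+\Big(\kappa(B)-\sum_{C\in\mathcal P_n}p'_C\Big)\longrightarrow0.$$
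Now apply (F2). ∎

For the last lemma, let $m$ be a measure on a space $T$ that is finite on sets $T_k\uparrow T$. Put $Z=\mathbb R_+\times T$ and $Z_k=[0,k)\times T_k$. A point $z=(x,t)$ has *label* $x$ and *type* $t$. A *configuration* is a set $\pi\subset Z$ that is finite on each $Z_k$, and $\pi_A=\pi\cap(A\times T)$. Dyadic permutations act on configurations through the labels, and on measures on $\mathbb R_+^2$ through both coordinates.

**Lemma 3.** *Let $\Pi$ be Poisson with intensity $\lambda\otimes m$. Let $M$ measurably assign to each configuration a symmetric, locally finite measure on $\mathbb R_+^2$ with no mass on the diagonal. Assume:*

- **(L)** *for each dyadic set $A$, the restriction of $M(\Pi)$ to $A^2$ is a.s. a measurable function of $\Pi_A$;*
- **(E)** *for each dyadic permutation $\varphi$, $M(\varphi\Pi)=\varphi M(\Pi)$ a.s.*

*Then there are a constant $I$ and measurable functions $S,W$, given by (3) below, such that a.s.*
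$$M(\Pi)=2I\lambda^2+\sum_{(x,t)\in\Pi}S(t)(\delta_x\otimes\lambda+\lambda\otimes\delta_x)+\sum_{\substack{(x,t),(x',t')\in\Pi\\ \text{distinct}}}W(t,t')\,\delta_{(x,x')}.\tag{2}$$

*Proof.* Let $O(\pi)\subset\mathbb R_+$ be the set of labels not used by $\pi$. For $z=(x,t)$ and $z'=(x',t')$, define a measure on $\mathbb R_+^2$, a measure on $\mathbb R_+$ and a number:
$$
\begin{aligned}
H_0(\pi)&=M(\pi)\big(\,\cdot\,\cap O(\pi)^2\big),\\
H_1(z;\pi)&=M(\pi\cup\{z\})\big(\{x\}\times(\,\cdot\,\cap O(\pi))\big),\\
H_2(z,z';\pi)&=M(\pi\cup\{z,z'\})\big(\{(x,x')\}\big).
\end{aligned}
$$
Let $h_0$, $h_1(z)$ and $h_2(z,z')$ be their expectations at $\pi=\Pi$. With $J=[0,1)$, set
$$2I=h_0(J^2),\qquad S(t)=\int_Jh_1(x,t)(J)\,dx,\qquad W(t,t')=\int_{J^2}h_2\big((x,t),(x',t')\big)\,dx\,dx'.\tag{3}$$

*The $H_i$ are not random.* Call a configuration *good* if it satisfies the countably many identities in (L) and (E). Then $\Pi$ is a.s. good. By (F1), it is still a.s. good after we add almost any finite tuple of points.

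Suppose two good configurations differ by finitely many points, whose labels form the set $L$. By (L), their measures agree on $A^2$ for every dyadic set $A$ that avoids $L$. Such sets increase to $\mathbb R_+\setminus L$, so the measures agree on $(\mathbb R_+\setminus L)^2$.

Now add to $\Pi$ points $w_1,\dots,w_k$ with label set $L$. For almost all $z,z',w_1,\dots,w_k$, the previous paragraph shows that almost surely:

- $H_2$ is unchanged;
- $H_1$ only loses its atoms in $L$;
- $H_0$ only loses its mass on the lines $\{u\}\times\mathbb R_+$ and $\mathbb R_+\times\{u\}$ with $u\in L$.

A locally finite measure charges only countably many such atoms or lines. So, by Fubini's theorem, for almost all $w_1,\dots,w_k$ nothing is lost.

By (F1) again, for almost all $z,z'$, each $H_i$ is a.s. unchanged when any finite set of points is *deleted* from $\Pi$. In particular, it is a.s. a function of $\Pi\setminus Z_k$ for every $k$. By Kolmogorov's zero–one law it is a.s. constant, so $H_i=h_i$ a.s.

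*The $h_i$ do not depend on labels.* Suppose a measure on $\mathbb R_+^2$ vanishes on the diagonal, is finite on off-diagonal dyadic squares, and is invariant under dyadic permutations. Then it is a multiple of $\lambda^2$. Indeed, off-diagonal dyadic squares of equal size have equal mass, and each is the union of four of the next size.

By (E) and $\varphi\Pi\overset d=\Pi$, the three measures
$$h_0(dx\,dy),\qquad dx\;h_1(x,t)(dy),\qquad h_2\big((x,t),(y,t')\big)\,dx\,dy$$
are invariant for almost all $t,t'$. They vanish on the diagonal, and the first is locally finite.

For the second, fix a dyadic interval $B$. The set $\{x\notin B:h_1(x,t)(B)\le c\}$ meets dyadic intervals of equal length outside $B$ in equal measure. So it is null or conull in $\mathbb R_+\setminus B$, and for large $c$ it is conull. This gives the required finiteness.

For the third, apply the same observation about invariant measures to the bounded densities $\min(h_2,c)$. Each is a.e. constant in $(x,y)$, and hence so is $h_2$.

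Therefore, almost everywhere,
$$h_0=2I\lambda^2,\qquad h_1(x,t)=S(t)\lambda,\qquad h_2(z,z')=W(t,t').$$

*Conclusion.* By (F1), a.s. for all distinct $z,z'\in\Pi$ we have $H_1(z;\Pi\setminus\{z\})=S(t)\lambda$ and $H_2(z,z';\Pi\setminus\{z,z'\})=W(t,t')$. Split $\mathbb R_+^2$ according to whether zero, one or both coordinates are labels of $\Pi$. The three parts of $M(\Pi)$ are the three terms of (2). ∎

## 3. Proof of Theorem 1

Let $\xi$ be exchangeable.

**Step 1: extend the labels to $\mathbb R$.** On any bounded set, two dyadic maps into $\mathbb R_+$ differ by a dyadic permutation. So the law of $\tilde\xi=\xi^\psi$ is the same for all dyadic maps $\psi:\mathbb R\to\mathbb R_+$. Hence $\tilde\xi$ satisfies the hypothesis of Lemma 1. For the same reason, $\tilde\xi\cap\mathbb R_+^2\overset d=\xi$.

Define the type of $x\ge0$ to be the set $t(x)=\{y<0:(x,y)\in\tilde\xi\}$, with the point $0$ added if $x$ has a loop. Let $T$ be the space of nonempty locally finite subsets of $(-\infty,0]$, and let $T_k$ consist of those that meet $[-k,0]$. Split $\tilde\xi$ into three parts:
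$$\alpha=\tilde\xi\cap\mathbb R_-^2,\qquad\Pi=\{(x,t(x)):x\ge0,\ t(x)\ne\emptyset\},\qquad\Gamma=\{(x,y)\in\tilde\xi\cap\mathbb R_+^2:x\ne y\}.$$
Since $\tilde\xi$ is locally finite, $\Pi$ is a configuration. Through a Borel isomorphism we regard $\alpha$ as a random variable in $\mathbb R_+$.

**Step 2: conditional independence.** Let $A\subset\mathbb R_+$ be a dyadic set.

**(a)** *Given $\alpha$, the processes $\Pi_A$ and $\Pi_{\mathbb R_+\setminus A}$ are independent.*

Apply Lemma 1 with $K=A\cup[-n,0)$ and $D=(\mathbb R\setminus A)^2$. It gives $\mathbb E[X\mid\tilde\xi\cap D]=\mathbb E[X\mid\alpha]$. Letting $n\to\infty$, a monotone class argument extends this to bounded functions $X$ of $\tilde\xi\cap(A\cup\mathbb R_-)^2$, in particular of $\Pi_A$. Since $\tilde\xi\cap D$ determines $\alpha$ and $\Pi_{\mathbb R_+\setminus A}$, (a) follows.

**(b)** *The conditional law of $\Gamma\cap A^2$ given $(\alpha,\Pi,\Gamma\setminus A^2)$ depends only on $(\alpha,\Pi_A)$.*

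This is exactly Lemma 1 with $K=A$ and $D=\mathbb R^2\setminus\{(x,y)\in A^2:x\ne y\}$.

**Step 3: identify the conditional law.** Condition on $\alpha=a$. Dyadic permutations of $\mathbb R_+$ leave $\alpha$ unchanged. So, for almost every $a$, the conditional law of $(\Pi,\Gamma)$ is invariant under all of them and satisfies (a) and (b) for all $A$. Fix such an $a$.

By (a), $\Pi$ is cellwise independent for the cells $A\times T$, where $A$ runs over the dyadic intervals of length $2^{-n}$. Its mean measure is finite on each $Z_k$ by Lemma 2. By invariance it equals $\lambda\otimes m_a$, where
$$m_a(U)=\mathbb E\big[\,|\Pi\cap([0,1)\times U)|\ \big|\ \alpha=a\big].$$
A Poisson process with this intensity is also cellwise independent. By Lemma 2, **$\Pi$ is Poisson with intensity $\lambda\otimes m_a$.**

The set $\Gamma$ is determined by its part in $\Delta=\{(x,y):0\le x<y\}$. If $A\times B\subset\Delta$ is a dyadic square, then no other dyadic square of the same size in $\Delta$ meets $(A\cup B)^2$. So (b), applied to $A\cup B$, shows that given $\Pi$ the restriction of $\Gamma$ to this square is independent of its restriction to all the others.

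Thus, given $\Pi$, the restrictions of $\Gamma$ to the dyadic squares of one size in $\Delta$ are independent. By subdividing, so are its restrictions to any disjoint dyadic squares in $\Delta$. Let $\mathcal P_n$ consist of the maximal dyadic squares in $\Delta$ of side at most $2^{-n}$. For these partitions, **$\Gamma\cap\Delta$ is cellwise independent given $\Pi$.**

Fix a regular conditional law of $\Gamma$ given $(\alpha,\Pi)$, and let $M_a(\pi)$ be its mean measure. By Lemma 2 it is a.s. locally finite; replace it by $0$ where it is not. Property (L) follows from (b), and (E) follows from invariance. By Lemma 3, **$M_a(\Pi)$ has the form (2)**, with coefficients $I_a,S_a,W_a$.

The formulas (3) show that these coefficients are jointly measurable in $a$ and their arguments. They also show that $W_a$ is symmetric and at most $1$, because $\Gamma$ is symmetric and simple. Set $S_a=0$ on the $m_a$-null set where it is infinite. For the exceptional null set of $a$, set $m_a,I_a,S_a,W_a$ equal to $0$.

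**Step 4: compare with (1).** There is a jointly measurable map $\tau_a:\mathbb R_+\to T\cup\{\emptyset\}$ such that the image of $\lambda$, restricted to $T$, is $m_a$. To construct it, lay down consecutive intervals of lengths $m_a(T_1),m_a(T_2\setminus T_1),\dots$ and apply (F3) on each. Send the rest of $\mathbb R_+$ to $\emptyset$.

Let $S_a$ and $W_a$ vanish when an argument is $\emptyset$, and define
$$I(a)=I_a,\qquad S(a,u)=S_a(\tau_au),\qquad W(a,u,v)=\begin{cases}W_a(\tau_au,\tau_av),&u\ne v,\\ \mathbf 1\{0\in\tau_au\},&u=v.\end{cases}$$
Let $\xi'$ be the right side of (1) for these functions and this $\alpha$. Let $\Gamma'$ be its off-diagonal part.

Condition on $\alpha=a$. The process $\Pi'=\{(\theta_j,\tau_a\vartheta_j):\tau_a\vartheta_j\neq\emptyset\}$ is Poisson with intensity $\lambda\otimes m_a$, so $\Pi'\overset d=\Pi$.

Now condition also on the points $(\theta_j,\vartheta_j)$, whose coordinates are a.s. distinct. Then $\Gamma'\cap\Delta$ is a union of independent Bernoulli points at distinct sites and independent Poisson processes with diffuse intensities. Reading off (1), the mean measure of $\Gamma'$ is the right side of (2) at $\Pi'$. This a.s. equals the locally finite measure $M_a(\Pi')$. So $\Gamma'\cap\Delta$ is cellwise independent, and Lemma 2 gives $(\Pi',\Gamma')\overset d=(\Pi,\Gamma)$.

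In both graphs, the loops sit at the points whose type contains $0$. Hence $\xi'\overset d=\tilde\xi\cap\mathbb R_+^2\overset d=\xi$. By (F3), the representation (1) holds almost surely.

**The converse.** Applying a measure-preserving map $f$ to (1) replaces the labels $\theta_j,\sigma_{jk},\rho_k,\rho_k'$ by their images under $f$. By the mapping theorem, the Poisson processes keep their joint law. The law of (1) does not depend on how their points are enumerated, since the variables attached to the indices are i.i.d. and independent of the points. So (1) is exchangeable.

**Extremality.** Suppose $\xi$ is extreme, and represent it by (1). By the converse, its law given any event $\{\alpha\in U\}$ of positive probability is exchangeable. By extremality this law equals the law of $\xi$. Thus $\xi$ is independent of $\alpha$, and almost every constant $a$ may replace $\alpha$.

Conversely, suppose $\alpha$ is constant. Write the law of $\xi$ as $P=pP_1+(1-p)P_2$, with $0<p<1$ and $P_1,P_2$ exchangeable. The density $g=dP_1/dP$ is bounded and a.s. invariant under dyadic permutations. Put $g_n=\mathbb E[g\mid\xi\cap[0,n)^2]$, and let $g_n'$ be its composition with the swap of $[0,n)$ and $[n,2n)$. Both converge to $g$ in $L^2$. They are independent, because (1) builds $\xi\cap[0,n)^2$ and $\xi\cap[n,2n)^2$ from disjoint parts of the Poisson processes, with independent marks. Hence
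$$\operatorname{Var}g=\lim_n\operatorname{Cov}(g_n,g_n')=0,$$
and $P_1=P$. ∎

## 4. Two complements

The proof of Theorem 1 is complete. This section gives short proofs of two companion results of [VR]. Throughout, $\alpha$ is constant and omitted from the notation, and $\mu(x)=\int W(x,y)\,dy$.

### 4.1 Which triples occur

The following criterion is known ([K05, Proposition 9.25], [BCCL], [BCDS]). It is the corrected form of [VR, Theorem 4.9], where the condition on $S$ is stated as $\int S<\infty$.

**Proposition 2.** *The right side of (1) is a.s. locally finite if and only if*
$$\int\min(S,1)<\infty,\quad\int W(x,x)\,dx<\infty,\quad\mu<\infty\text{ a.e.},\quad\lambda\{\mu>1\}<\infty,\quad\iint_{\{\mu\le1\}^2}W<\infty.$$

*Proof.* By exchangeability it suffices to consider labels in $[0,1)$. There are finitely many isolated edges, and each star is finite. The numbers of nonempty stars and of loops are Poisson with means $\int(1-e^{-S})$ and $\int W(x,x)\,dx$. This accounts for the first two conditions.

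Let $X$ count the remaining edges. Among these edges, a point with $\vartheta_j=x$ has Poisson degree with mean $\mu(x)$. Under the last three conditions, finitely many points have $\mu>1$, each of them has finite degree, and the number of other edges has finite mean. So $X<\infty$ a.s.

Conversely, suppose $X<\infty$ a.s. Then $\mu<\infty$ a.e. Consider variables $0\le Y\le2X$ with $\mathbb EY^2\le4(\mathbb EY+(\mathbb EY)^2)$. If $\mathbb EY\ge1$, the Paley–Zygmund inequality gives $\mathbb P(4X\ge\mathbb EY)\ge1/32$. So the means of all such $Y$ are uniformly bounded. We apply this to sets $U$ of finite measure, computing moments by (F1).

- For $U\subset\{\mu>1\}$, let $Y$ count the non-isolated points with $\vartheta_j\in U$. Then $\mathbb EY\ge\lambda(U)/2$ and $\mathbb EY^2\le\lambda(U)+\lambda(U)^2$.
- For $U\subset\{\mu\le1\}$, let $Y$ count the edges between points with $\vartheta_j\in U$. Then $\mathbb EY=\frac12\iint_{U^2}W$ and $\mathbb EY^2\le(\mathbb EY)^2+3\,\mathbb EY$.

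Taking suprema over $U$ gives the last two conditions. ∎

### 4.2 The degree distribution

Let $I=S=0$. Let $N_k$ be the number of vertices of degree greater than $k$ in the graph $\xi\cap[0,\nu]^2$. Put $c(x,y)=\int W(x,z)W(y,z)\,dz$.

**Theorem 3.** *Suppose that $\|W\|_1<\infty$, $\int W(x,x)\,dx<\infty$ and $\lambda\{\mu>0\}=\infty$. Suppose also that $c(x,y)\le C\mu(x)\mu(y)$ for all $x,y>x_0$. Then for any integers $k_\nu\ge0$, as $\nu\to\infty$,*
$$\frac{N_{k_\nu}}{N_0}-\frac{\int\mathbb P(\operatorname{Poi}(\nu\mu(x))>k_\nu)\,dx}{\int(1-e^{-\nu\mu(x)})\,dx}\longrightarrow0\quad\text{in probability.}$$

This contains [VR, Theorem 6.1]. That theorem also assumes that $k_\nu=o(\nu)$ and that $\mu$ is decreasing and differentiable with $\mu(x)/(x\mu'(x))\ge-1$ for large $x$, which forces $\mu>0$. For fixed $k$, almost sure results under regular variation are in [CPR].

*Proof.* Put $q=1-e^{-\nu\mu}$ and $v=\nu\int q$. By monotone convergence, $v/\nu\to\infty$. The expected number of loops is $O(\nu)=o(v)$, so we may discard them. Then (F1) gives
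$$\mathbb EN_k=\nu\int\mathbb P(\operatorname{Poi}(\nu\mu(x))>k)\,dx\le v=\mathbb EN_0.$$
By Chebyshev's inequality, it suffices to show that $\operatorname{Var}N_k=o(v^2)$ uniformly in $k$.

Add two points with $\vartheta$-values $x$ and $y$. Apart from a possible edge between them, their degrees are $R+R_x$ and $R+R_y$. Here $R,R_x,R_y$ are independent Poisson variables with means $\nu c$, $\nu(\mu(x)-c)$ and $\nu(\mu(y)-c)$, where $c=c(x,y)$. Let $F_x=\mathbf 1\{R+R_x>k\}$, and define $F_y$ likewise. By (F1),
$$\operatorname{Var}N_k\le v+\nu^2\|W\|_1+\nu^2\iint\operatorname{Cov}(F_x,F_y)\,dx\,dy.$$

The covariance vanishes if $c=0$. Otherwise, write $R+R_x$ as a sum of $r=\lfloor\mu(x)/c\rfloor\ge\mu(x)/(2c)$ independent copies of $R$ and an independent remainder. The centred conditional expectations of $F_x$ given the individual copies are orthogonal. Bessel's inequality therefore gives
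$$r\operatorname{Var}\mathbb E[F_x\mid R]\le\operatorname{Var}F_x\le q(x).$$
(This is an elementary case of the maximal correlation bound of [DKS].) Since $F_x$ and $F_y$ are independent given $R$, for $x,y>x_0$ we obtain
$$\operatorname{Cov}(F_x,F_y)\le2c\sqrt{\frac{q(x)q(y)}{\mu(x)\mu(y)}}\le2C\sqrt{\mu(x)q(x)}\,\sqrt{\mu(y)q(y)}.$$

By Cauchy–Schwarz, the integral over $x,y>x_0$ is at most $2C\|W\|_1\int q$. On the remaining region use $\operatorname{Cov}(F_x,F_y)\le\min(q(x),q(y))$, which contributes at most $2x_0\int q$. Altogether,
$$\operatorname{Var}N_k\le v+\nu^2\|W\|_1+2(x_0+C\|W\|_1)\,\nu v=o(v^2).\qquad∎$$
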